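\documentclass[a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\down}[1]{\lceil#1\rceil}
\newcommand{\join}{\lor}
\newcommand{\meet}{\land}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\smallsetminus}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Trees of tangles and tangle-tree duality without shifting trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elbracht, Kneip and Teegen used tangle-tree duality to obtain trees of tangles with optimal node degrees. We give a short, self-contained proof of their theorem, of its efficient version, and of their strengthened duality theorem. The proof modifies orientations where earlier proofs modify trees. It also shows that requiring efficiency does not raise the degree bounds.
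\end{abstract}

\section{Introduction}

Since the work of Robertson and Seymour~\cite{GMX}, the theory of tangles has been organised around two results. The tree-of-tangles theorem finds a nested set of separations that tells all tangles apart. The tangle-tree duality theorem finds a tree that certifies their absence when there are none. Both hold in abstract separation systems~\cite{DEW,DO}.

Elbracht, Kneip and Teegen~\cite{EKT} showed that, for regular profiles, the first result follows from the second, and that this route gives control over the degrees in the tree. For a regular profile $P$, let $\delta(P)$ be the least number of separations needed to distinguish $P$ from all other regular profiles. The node of $P$ has degree at least $\delta(P)$ in every tree of tangles. Their main theorem attains all these bounds at once. We prove it in the following form:

\begin{THM}[compare {\cite[Theorems 3.1, 4.1, 5.1 and 6.3]{EKT}}]\label{thm:main}
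Let $S$ be a structurally submodular separation system, and let $\Delta$ be the maximum of $3$ and the numbers $\delta(P)$ for the regular profiles $P$ of $S$.
\begin{enumerate}[(i)]
\item There is a tree of tangles for $S$ of maximum degree at most $\Delta$ in which every regular profile $P$ has degree exactly $\delta(P)$.
\item If $S=S_k$ in a submodular universe, this tree can be chosen to distinguish every two regular profiles efficiently.
\end{enumerate}
\end{THM}

In~\cite{EKT}, part (ii) is stated with a parameter $\delta_e(P)\ge\delta(P)$ in place of $\delta(P)$. Our proof shows that the two are equal.

We do not take duality for granted. The second principal result of~\cite{EKT} strengthens the duality theorem of Diestel and Oum~\cite{DO}, and we prove that too:

\begin{THM}[{\cite[Theorem 7.1]{EKT}}]\label{thm:duality}
Let $S$ be a separation system in a universe, and let $\cF$ be a standard set of stars in $S$ such that $S$ is critically $\cF$-separable. Then there is either an $\cF$-tangle of $S$ or an $S$-tree over $\cF$, but not both.
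\end{THM}

The proofs of duality in~\cite{DO} and~\cite{EKT} take two trees, make them tight and irredundant, shift their labels, and glue them together. For this, the shorter of the two proofs, that in~\cite{EKT}, quotes five lemmas on $S$-trees from~\cite{DO}. Efficiency is obtained in~\cite{EKT} by a second operation of the same kind, after which one must check that no efficient distinguisher has been lost. The recent approach to duality by von Bergen and Diestel~\cite{vBD} converts tangle structure trees into $S$-trees. It has different hypotheses and does not give Theorem~\ref{thm:duality}. We know of no later proof of the degree bounds.

In this paper, the only operation on a tree is adding a leaf. A short induction produces an $S$-tree over $\cF$ whenever no orientation, consistent or not, avoids $\cF$. Everything else is done with orientations, and rests on two observations. Firstly, an $\cF$-avoiding orientation with minimal down-closure is automatically consistent. This gives Theorem~\ref{thm:duality}. Secondly, efficiency can be enforced by a condition on individual stars. Such a condition was sought in \cite[Section 5]{EKT}, where the obstacle was to verify separability for the restricted set of stars. Working with arbitrary orientations removes the need to do so.

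The remaining ingredients are known arguments, which we credit where they occur and prove in full. One of them is the classical device of breaking ties between orders. It also yields the last two theorems of~\cite{EKT}, on profiles of different orders, without their assumption that the universe be distributive.

Section~\ref{sec:defs} collects the definitions. We prove Theorem~\ref{thm:duality} in Section~\ref{sec:duality} and Theorem~\ref{thm:main}(i) in Section~\ref{sec:degrees}. Section~\ref{sec:efficient} constructs a nested set of efficient distinguishers, and Section~\ref{sec:efficient_degrees} uses it to prove Theorem~\ref{thm:main}(ii).

\section{Terminology and background}\label{sec:defs}

Our definitions are those of~\cite{EKT}. We omit the customary arrows: every letter denotes an oriented separation.

\subsection{Separation systems\texorpdfstring{ (see \cite{ASS})}{}}

A \emph{universe} is a finite lattice $U$ with an order-reversing involution $^*$; thus $(r\join s)^*=r^*\meet s^*$. Its elements are \emph{separations}, and $s$ and its \emph{inverse} $s^*$ are the \emph{orientations} of $s$. A \emph{separation system} is a set $S\sub U$ closed under $^*$. It is \emph{structurally submodular} if $r\join s\in S$ or $r\meet s\in S$ for all $r,s\in S$.

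A separation $s$ is \emph{degenerate} if $s=s^*$, and \emph{cosmall} if $s^*\le s$. An $s\in S$ is \emph{trivial} if $s\le r$ and $s\le r^*$ for some $r\in S\sm\{s,s^*\}$. Two separations are \emph{nested} if they have comparable orientations, and \emph{cross} otherwise. A set is \emph{nested} if no two of its elements cross.

A function $w$ on $U$ is \emph{symmetric} if always $w(s)=w(s^*)$, and \emph{submodular} if always $w(r\join s)+w(r\meet s)\le w(r)+w(s)$. A \emph{submodular universe} comes with a symmetric submodular \emph{order function} $\abs{\cdot}\colon U\to\mathbb N_0$. We then write $S_k=\{s\in U:\abs{s}<k\}$.

\subsection{Profiles\texorpdfstring{ (see \cite{DEW,EKT})}{}}

An \emph{orientation} of $S$ is a set $O\sub S$ containing exactly one element of each set $\{s,s^*\}\sub S$. It is \emph{consistent} if it has no distinct elements $r,s$ with $r^*\le s$. In that case
\begin{equation}\tag{C}\label{eq:C}
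r\le s\in O \text{ and } r\in S\sm\{s^*\}\quad\text{imply}\quad r\in O.
\end{equation}
It is \emph{regular} if it has no cosmall element. Regular consistent orientations are therefore down-closed in $S$.

A \emph{profile} of $S$ is a consistent orientation $P$ such that $r^*\meet s^*\notin P$ for all $r,s\in P$. Thus $P$ contains the join of any two of its elements, provided that this lies in $S$. Taking $r=s$ shows that a system with a profile has no degenerate element. Moreover, for $r\in S$,
\begin{equation}\tag{P}\label{eq:P}
s\in P\text{ and } r\meet s^*\in P\quad\text{imply}\quad r\in P.
\end{equation}

A \emph{profile in} a submodular universe $U$, of \emph{order} $k$, is a profile $P$ of $S_k$. It is \emph{strongly robust} if it contains $s\join r$ or $s\join r^*$ whenever $s\in P$, $r\in U$ and both these joins have order at most $\abs{s}$. A separation $s$ \emph{distinguishes} two profiles if one contains $s$ and the other contains $s^*$. It does so \emph{efficiently} if it has least order among all such separations.

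\subsection{Trees and duality\texorpdfstring{ (see \cite{DO,EKT})}{}}

A \emph{star} in $S$ is a set $\sigma\sub S$ with $x\le y^*$ for all distinct $x,y\in\sigma$. Let $\cF$ be a set of stars in $S$. An orientation \emph{avoids} $\cF$ if it has no subset in $\cF$, and it is an \emph{$\cF$-tangle} if it is also consistent. We call $\cF$ \emph{standard} if $\{s^*\}\in\cF$ for every trivial $s\in S$.

An \emph{$S$-tree} is a finite tree $T$ with \emph{labels} $\alpha(u,v)\in S$ on its directed edges such that $\alpha(v,u)=\alpha(u,v)^*$. Put $\alpha(v)=\{\alpha(u,v):uv\in E(T)\}$. The $S$-tree is \emph{over $\cF$} if $\alpha(v)\in\cF$ for all nodes $v$, and \emph{irredundant} if every node $v$ has degree $\abs{\alpha(v)}$. In an irredundant $S$-tree over stars the labels are non-decreasing along every path, so they form a nested set.

Given an orientation $O$ of $S$, direct each edge of $T$ so that its label lies in $O$. There is a sink $v$, and $\alpha(v)\sub O$. Hence no orientation avoids $\cF$ if there is an $S$-tree over $\cF$.

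A \emph{tree of tangles} for $S$ is an irredundant $S$-tree over stars whose labels distinguish every two regular profiles of $S$. The \emph{degree} of such a profile is the degree of its sink, which is unique (see Lemma~\ref{lem:tree}).

For $x$ in a star $\sigma$ and $s\in S$ we have the \emph{shift}
\[
\sigma_x^s=\{x\join s\}\cup\{\,y\meet s^*:y\in\sigma\sm\{x\}\,\}.
\]
We say that $s\in S$ \emph{emulates $r\in S$ for $\cF$} if $s\ge r$, if $x\join s\in S$ for all $x\in S\sm\{r^*\}$ with $x\ge r$, and if $\sigma_x^s\in\cF$ whenever $r\le x\in\sigma\in\cF$ and $r^*\notin\sigma$.

A separation $r$ is \emph{$\cF$-critical} if it lies in some star in $\cF$, but no $\sigma\in\cF$ satisfies $\sigma\cap\{r,r^*\}=\{r^*\}$. Finally, $S$ is \emph{critically $\cF$-separable} if for all $\cF$-critical $r_1,r_2$ with $r_1\le r_2^*$ there is an $s\in S$ such that $s$ emulates $r_1$ for $\cF$ and $s^*$ emulates $r_2$ for $\cF$.

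\section{Tangle-tree duality}\label{sec:duality}

In this section we prove Theorem~\ref{thm:duality}. We first ignore consistency, and then show that it comes for free.

The first step is the weak duality theorem of Diestel and Oum~\cite{DO}, for which $\cF$ need not be standard. Our induction uses the unit-clause and pure-literal rules of Davis and Putnam~\cite{DP}; see~\cite{Algorithms} for a related algorithm.

\begin{LEM}\label{lem:weak}
Let $\cF$ be any set of stars in $S$. If no orientation of $S$ avoids $\cF$, then there is an irredundant $S$-tree over $\cF$.
\end{LEM}

\begin{proof}
We use induction on $\abs{S}$. If $S=\emptyset$ then $\emptyset\in\cF$, and a single node suffices. Otherwise choose $s\in S$ with $\{s^*\}\in\cF$ if $\cF$ contains a singleton, and choose $s$ maximal in $S$ if it does not. Put
\[
S'=S\sm\{s,s^*\},\qquad \cF'=\{\,\tau\sub S':\tau\in\cF\text{ or }\tau\cup\{s\}\in\cF\,\}.
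\]
No orientation $O'$ of $S'$ avoids $\cF'$, since $O'\cup\{s\}$ would then avoid $\cF$. So there is an irredundant $S'$-tree $(T,\alpha)$ over $\cF'$.

Consider a node $v$ with $\alpha(v)\notin\cF$. Then $\alpha(v)\cup\{s\}\in\cF$. Either this star is a singleton, or it contains some $y\in S'$, in which case $s<y^*$. In both cases $s$ was chosen by the first rule, so $\{s^*\}\in\cF$. Attaching to each such $v$ a new leaf $u$ with $\alpha(u,v)=s$ therefore gives an irredundant $S$-tree over $\cF$.
\end{proof}

For the second step, write $\down{O}$ for the set of all $x\in S$ with $x\le y$ for some $y\in O$.

\begin{LEM}\label{lem:consistent}
Let $S$ and $\cF$ be as in Theorem~\ref{thm:duality}. If $O$ is an $\cF$-avoiding orientation of $S$ with $\down{O}$ minimal under inclusion, then $O$ is consistent.
\end{LEM}

\begin{proof}
As $\cF$ is standard, no element of $O$ has a trivial inverse. Suppose that $a^*\le b$ for distinct $a,b\in O$. Choose maximal elements $p\ge a$ and $q\ge b$ of $O$; then $p^*\le q$. We have $p\ne q$: otherwise $p^*$ would lie below all of $a,a^*,b,b^*$, and whichever of $a,b$ differs from $p$ would make $p^*$ trivial. Hence $p\not\le q$, so $p^*\ne p$ and $p^*\in\down{O}\sm O$.

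Given any $X\sub\down{O}\sm O$ with $p^*\in X$, obtain an orientation $O_X$ from $O$ by replacing $x^*$ with $x$ for every $x\in X$. Then $O_X$ is a subset of the down-closed set $\down{O}\sm\{p\}$. By the choice of $O$,
\begin{equation}\label{eq:flip}
O_X\text{ includes a star from }\cF,\text{ and this star meets }X.
\end{equation}

For $X=\{p^*\}$ this shows that $p^*$ lies in a star in $\cF$. Any $\sigma\in\cF$ containing $p$ also contains some $y\notin O$; then $p\le y^*\in O$, so $y=p^*$ by the maximality of $p$. Thus $p^*$ is $\cF$-critical, and by symmetry so is $q^*$. Hence there is an $s\in S$ such that $s$ emulates $p^*$ and $s^*$ emulates $q^*$ for $\cF$. By symmetry we may assume that $s\in O$. Put
\[
X=\{\,x\in S\sm O: x\ge p^*\text{ and }x\join s\in O\,\}.
\]
Then $p^*\in X\sub\down{O}\sm O$, so \eqref{eq:flip} gives a star $\sigma\sub O_X$ in $\cF$ and some $x\in\sigma\cap X$. Since $p\notin\sigma$, we have $\sigma_x^s\in\cF$. We obtain a contradiction by showing that $\sigma_x^s\sub O$.

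Certainly $x\join s\in O$. Let $y\in\sigma\sm\{x\}$, so that $p^*\le x\le y^*$. If also $p^*\le y$, then $p^*$ lies below all of $x,x^*,y,y^*$. This would make $p^*$ trivial, since neither of $x,y$ is $p$ and at most one is $p^*$. So $p^*\not\le y$, and in particular $y\notin X$ and $y\ne y^*$. As $y\in O_X$, it follows that $y^*$ lies neither in $O$ nor in $X$. By the definition of $X$ this means that $y^*\join s\notin O$. Its inverse $y\meet s^*\in\sigma_x^s\sub S$ therefore lies in $O$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:duality}]
We saw in Section~\ref{sec:defs} that the two outcomes exclude each other. If some orientation avoids $\cF$, then Lemma~\ref{lem:consistent} gives an $\cF$-tangle. If none does, then Lemma~\ref{lem:weak} gives an $S$-tree over $\cF$.
\end{proof}

\section{Degrees in trees of tangles}\label{sec:degrees}

We now prove Theorem~\ref{thm:main}(i). As in~\cite{EKT}, we choose $\cF$ so that there is no $\cF$-tangle and every tree over $\cF$ is as desired. We describe $\cF$ explicitly, and carry along a weight function so that the same work serves for part (ii).

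Let $\cP$ be the set of regular profiles of $S$. If $\cP$ is empty, a single node satisfies both parts of the theorem. So assume that $\cP\ne\emptyset$; then $S$ has no degenerate element. Fix a symmetric function $w\colon U\to\mathbb R_{\ge0}$ such that
\begin{enumerate}[label=(W\arabic*),leftmargin=*]
\item if $r\in S$ and $w(s)\le w(r)$, then $s\in S$;
\item if $r,s\in S$, then $w(r\join s)\le w(r)$ or $w(r\meet s)\le w(s)$.
\end{enumerate}
By structural submodularity we may take $w=0$ on $S$ and $w=1$ elsewhere. The \emph{weight} $w(\sigma)$ of a set is the sum of $w$ over its elements.

For $P\in\cP$, the number $\delta(P)$ is the least size of a subset of $P$ included in no other profile in $\cP$. Let $\omega(P)$ be the least weight of such a subset of size $\delta(P)$. Call a set $\sigma\sub S$ \emph{light} if $\abs{\sigma}\le\Delta$, at most one $P\in\cP$ includes $\sigma$, and any such $P$ satisfies
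\[
\abs{\sigma}\le\delta(P)\quad\text{and}\quad w(\sigma)\le\omega(P).
\]
Let $\cF$ be the set of light stars. The definition and (W1) give the following replacement rule:
\begin{enumerate}[label=(R),leftmargin=*]
\item Let $\sigma'$ arise from a light set $\sigma$ by replacing each element with one of no greater weight. If every $P\in\cP$ that includes $\sigma'$ also includes $\sigma$, then $\sigma'$ is light.
\end{enumerate}

We apply this rule to shifting and to uncrossing, in both cases following Diestel, Eberenz and Erde~\cite{DEE}.

\begin{LEM}\label{lem:shift}
Let $x\in\sigma\in\cF$ and $s\in S$. If $w(x\join s)\le w(x)$, and $w(y\meet s^*)\le w(y)$ for all $y\in\sigma\sm\{x\}$, then $\sigma_x^s\in\cF$.
\end{LEM}

\begin{proof}
The shift is a star, since each $y\ne x$ is replaced by a separation below both $y$ and $x^*\meet s^*=(x\join s)^*$. A regular profile that includes $\sigma_x^s$ contains $x$ and $s$, being down-closed, and hence contains every other $y\in\sigma$ by~\eqref{eq:P}. Now apply (R).
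\end{proof}

For separability we use a weighted form of an argument of Diestel, Erde and Wei\ss auer \cite[Lemma 13]{DEW}.

\begin{LEM}\label{lem:separable}
$S$ is critically $\cF$-separable.
\end{LEM}

\begin{proof}
Let $r_1,r_2\in S$ with $r_1\le r_2^*$. Choose $s\in U$ maximal such that $r_1\le s\le r_2^*$ and
\begin{equation}\label{eq:up}
w(x\join s)\le w(x)\quad\text{for all $x\in S$ with $x\ge r_1$.}
\end{equation}
Note that $r_1$ is a candidate, and that $x=r_1$ gives $s\in S$. We claim that
\begin{equation}\label{eq:down}
w(y\meet s)\le w(y)\quad\text{for all $y\in S$ with $y\le r_2^*$.}
\end{equation}
Suppose that $y$ is a minimal counterexample. Then $s<s\join y\le r_2^*$, so some $x\ge r_1$ in $S$ has $w(x\join s\join y)>w(x)$. For $z=x\join s$, condition \eqref{eq:up} gives $z\in S$ and $w(z\join y)>w(z)$. Hence $y'=z\meet y$ satisfies $y'<y$, and $w(y')\le w(y)$ by (W2). Since $y'\meet s=y\meet s$, this makes $y'$ a smaller counterexample, which proves~\eqref{eq:down}.

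If $r_1\le x\in\sigma\in\cF$, then \eqref{eq:up} applies to $x$ and to the inverse of every other element of $\sigma$. So $s$ emulates $r_1$ for $\cF$, by (W1) and Lemma~\ref{lem:shift}. On taking inverses, \eqref{eq:down} shows in the same way that $s^*$ emulates $r_2$ for $\cF$.
\end{proof}

\begin{LEM}\label{lem:unavoidable}
Every orientation of $S$ includes a light star.
\end{LEM}

\begin{proof}
For every cosmall $s\in S$ we have $\{s\}\in\cF$. Inverses of trivial separations are cosmall, so $\cF$ is standard. By Lemma~\ref{lem:consistent} it thus suffices to rule out an $\cF$-tangle $O$. Such an $O$ is regular, and hence down-closed. It includes a light set $\sigma$: if $O\in\cP$, take a set attaining $\omega(O)$; if not, take a subset $\{r,s,r^*\meet s^*\}$ showing that $O$ is not a profile.

If $\sigma$ is not a star, pick distinct $r,s\in\sigma$ with $r\not\le s^*$. By (W2) for $r^*$ and $s$ we have $w(r\meet s^*)\le w(r)$ or $w(s\meet r^*)\le w(s)$; by symmetry assume the former. Replace $r$ with $r\meet s^*<r$. The new set is a subset of $O$, and it is light by \eqref{eq:P} and (R). As $S$ is finite, repeating this ends with a light star in $O$, a contradiction.
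\end{proof}

\begin{LEM}\label{lem:tree}
Every irredundant $S$-tree over $\cF$ is a tree of tangles with the degrees stated in Theorem~\ref{thm:main}.
\end{LEM}

\begin{proof}
Let $P\in\cP$. If a star has an element $x\notin P$, then its other elements lie below $x^*\in P$ and hence in $P$. So $P$ directs at most one edge away from each node, and therefore has a unique sink $v_P$. The light star $\alpha(v_P)$ is included in $P$ and in no other profile in $\cP$, so it has size exactly $\delta(P)$. Distinct profiles have distinct sinks, and so direct some edge differently. Finally, every node $v$ has degree $\abs{\alpha(v)}\le\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Combine Lemmas~\ref{lem:unavoidable}, \ref{lem:weak} and~\ref{lem:tree}.
\end{proof}

In particular, if the maximum degree of this tree exceeds $3$, then it equals $\delta(P)$ for some $P$, as asserted in \cite[Theorem 4.1]{EKT}.

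\section{Efficient distinguishers and mixed orders}\label{sec:efficient}

From now on $U$ is a submodular universe. In this section we select the separations that our efficient tree will have to contain. We need this only for profiles of one order, but the same argument gives the theorems of~\cite{EKT} on mixed orders:

\begin{THM}[compare {\cite[Theorems 7.7 and 7.8]{EKT}}]\label{thm:mixed}
Let $\cP$ be a set of pairwise distinguishable profiles in $U$ which are all strongly robust or all of the same order. Then there is a nested set $N\sub U$, closed under $^*$, that distinguishes every two profiles in $\cP$ efficiently. Moreover, if $P\in\cP$, if $s$ is maximal in $P\cap N$, and if $s\le s'\in P$, then $\abs{s}\le\abs{s'}$.
\end{THM}

We claim no novelty for the method. That distinguishers of least order are nested once ties are broken goes back to Robertson and Seymour~\cite{GMX}; for other short arguments see~\cite{Carmesin,Entanglements,Splinters}. That ties can be broken in any submodular universe is due to von Bergen and Diestel~\cite{vBD}.

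Enumerate $U$ as $u_1,\dots,u_n$ and put
\begin{equation}\label{eq:w}
w(s)=\abs{s}+\gamma(s)+\gamma(s^*),\qquad\text{where}\quad\gamma(s)=\sum_{i\,:\,u_i\not\le s}3^{-i}.
\end{equation}
For each $i$, the indicator function of $u_i\not\le s$ is submodular in $s$. Hence $w$ is symmetric and submodular, and $\abs{s}\le w(s)<\abs{s}+1$. In the terminating ternary expansion of $w(s)$, the $i$th digit after the point is less than $2$ if and only if $u_i\le s$ or $u_i\le s^*$. Any maximal such $u_i$ is $s$ or $s^*$. So $w(r)=w(s)$ only if $r\in\{s,s^*\}$.

Any two distinguishable profiles thus have a distinguisher of least weight that is unique up to orientation, and it is efficient. We call it their \emph{best} distinguisher.

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
Let $N$ consist of both orientations of the best distinguishers of all pairs in $\cP$. Suppose that $r,s\in N$ cross, with $w(r)<w(s)$, and let $s$ be best for $P\ni s$ and $P'\ni s^*$. Both profiles orient $r$, and they do so in the same way; say $r\in P\cap P'$. As $r$ and $s$ cross, $r\join s\notin\{s,s^*\}$. If $w(r\join s)<w(s)$, then $r\join s\in P$, while its inverse lies in $P'$ by~\eqref{eq:C}, contrary to the choice of $s$. So $w(r\join s)>w(s)$, and hence $w(r\meet s)<w(r)$. Exchanging $P$ and $P'$ gives $w(r\meet s^*)<w(r)$.

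Let $r$ be best for $Q\ni r$ and $Q'\ni r^*$. By~\eqref{eq:C}, $Q$ contains both $r\meet s$ and $r\meet s^*$. But $Q'$ contains one of their inverses $r^*\join s^*$ and $r^*\join s$: either by strong robustness or, if all orders are equal, because $Q'$ is a profile containing $s^*$ or $s$. This contradicts the choice of $r$. So $N$ is nested.

For the last assertion, let $s\in P\cap N$ be best for $Q\ni s$ and $Q'\ni s^*$, and suppose that $s\le s'\in P$ with $\abs{s'}<\abs{s}$. By~\eqref{eq:C}, $s'$ distinguishes $P$ and $Q'$. Their best distinguisher $t\in P\cap N$ thus has $\abs{t}<\abs{s}$, so $t^*$ lies in $Q$ as well as in $Q'$. The consistency of $Q$, $Q'$ and $P$ rules out $t\le s$, $t\le s^*$ and $t^*\le s$, respectively. As $N$ is nested we get $s<t$, so $s$ is not maximal in $P\cap N$.
\end{proof}

\section{Degrees in efficient trees of tangles}\label{sec:efficient_degrees}

It remains to prove Theorem~\ref{thm:main}(ii). Let $S=S_k$, let $\cP\ne\emptyset$ be its set of regular profiles, and let $N$ be the nested set of their best distinguishers. The function $w$ from~\eqref{eq:w} satisfies (W1) and (W2), so Section~\ref{sec:degrees} applies with this weight.

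We shall find a tree over light stars that has all of $N$ among its labels. Refining a given set of efficient distinguishers by means of duality is an idea of Erde~\cite{Erde}, developed by Albrechtsen~\cite{Inessential,Essential}. Part (b) of the next lemma is familiar from their work.

\begin{LEM}\label{lem:best}
Let $P\in\cP$.
\begin{enumerate}[(a)]
\item If $\sigma\sub P$ is light, $y\in\sigma$ and $y\le y'\in P$, then $w(y)\le w(y')$.
\end{enumerate}
Now let $t\in P$ be the best distinguisher of $P$ and some $Q\in\cP$.
\begin{enumerate}[(a),start=2]
\item Every $y\in P$ satisfies $w(y\meet t)\le w(y)$.
\item Every light set $\sigma\sub P$ has an element $y\ge t$.
\end{enumerate}
\end{LEM}

\begin{proof}
(a) Otherwise, replacing $y$ with $y'$ gives a subset of $P$ that is included in no other regular profile, has size at most $\delta(P)$, and has weight less than $\omega(P)$. This is impossible.

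(b) Otherwise $w(y\join t)<w(t)$ by submodularity. Then $y\join t$ lies in $P$, and its inverse lies below $t^*$ and hence in $Q$. This contradicts the choice of $t$.

(c) Pick $y\in\sigma\sm Q$. If $w(y\join t)<w(y)$, then $y\join t\in P$, contrary to (a). So $w(y\meet t)\le w(t)$ by submodularity. Now $y\meet t$ lies in $P$ and its inverse $y^*\join t^*$ lies in $Q$. Hence $y\meet t=t$, by the uniqueness of the best distinguisher.
\end{proof}

Say that a star \emph{covers} $t$ if it has an element $y$ with $y\ge t$ or $y\ge t^*$. This is the condition on stars that enforces efficiency. To find such stars we orient each separation as a given orientation orients one of its corners with $t$; Albrechtsen~\cite{Infinite} extends tangles of infinite graphs in a similar way.

\begin{LEM}\label{lem:cover}
Every orientation of $S$ includes a light star that covers all elements of $N$.
\end{LEM}

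\begin{proof}
We prove this for every $M\sub N$ in place of $N$, by induction on $\abs{M}$. For $M=\emptyset$ it is Lemma~\ref{lem:unavoidable}. Assume it for $M$, and consider any $t\in N$ and any orientation $O$ of $S$. We may assume that $t^*\in O$. Let $t$ be best for $P\ni t$ and $Q\ni t^*$, and define
\[
f(y)=y\meet t\quad\text{and}\quad f(y^*)=y^*\join t^*\qquad\text{for all }y\in P.
\]
By Lemma~\ref{lem:best}(b), $f$ increases no weight, so it maps $S$ to $S$. It commutes with $^*$, and $S$ has no degenerate element, so $f^{-1}(O)$ is an orientation of $S$. This includes a light star $\sigma$ covering all elements of $M$. We show that $f(\sigma)\sub O$ is a light star covering all elements of $M\cup\{t\}$.

If $\sigma\sub P$, then $t\in f(\sigma)\sub O$ by Lemma~\ref{lem:best}(c), which is false. So there is an $x\in\sigma\sm P$, and all other elements of $\sigma$ lie below $x^*$ and hence in $P$. Thus $f(\sigma)=\sigma_x^{t^*}$. This is a light star by Lemma~\ref{lem:shift}, and it covers $t$.

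Consider an element of $M$, with an orientation $u$ such that $u\le y$ for some $y\in\sigma$. If $y=x$, or if some orientation of $u$ lies below $t^*$, then $f(x)=x\join t^*$ shows that $f(\sigma)$ covers $u$. Otherwise $u\le y\in P$ and, as $N$ is nested, some orientation of $u$ lies below $t\in P$. That orientation and $u$ both lie in $P$, so they coincide. Hence $u\le y\meet t=f(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
By Lemmas~\ref{lem:cover} and~\ref{lem:weak} there is an irredundant $S$-tree over the light stars that cover all elements of $N$. By Lemma~\ref{lem:tree} it is a tree of tangles with the required degrees. It remains to show that every $t\in N$ is a label.

Let each node select an incident edge whose incoming label lies above an orientation of $t$. A tree has more nodes than edges, so some edge is selected by both its ends. Let $x$ and $x^*$ be its labels. Replacing $t$ with $t^*$ if necessary, we have $t\le x$, and either $t\le x^*$ or $t^*\le x^*$. In the first case $t\le x\le t^*$, so $t^*$ is cosmall, although it lies in a regular profile. Hence $t^*\le x^*$, and $x=t$.
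\end{proof}

Finally, let us compare this with \cite[Theorem 6.3]{EKT}. There, $\delta_e(P)$ is the least size of a star $\sigma\sub P$ that is included in no other regular profile and satisfies $\abs{y}\le\abs{y'}$ whenever $y\in\sigma$ and $y\le y'\in P$. Clearly $\delta_e(P)\ge\delta(P)$. Conversely, $P$ includes a light star by Lemma~\ref{lem:unavoidable}, and this is a candidate for $\sigma$ by Lemma~\ref{lem:best}(a). So Theorem~\ref{thm:main}(ii) gives exactly the degrees stated there:

\begin{COR}
Every regular profile $P$ of $S_k$ satisfies $\delta_e(P)=\delta(P)$.\qed
\end{COR}

\noindent\textbf{Acknowledgement of an idea.} The extremal choice in Lemma~\ref{lem:consistent} is adapted from \cite[Section 7.1]{EKT}, where, following Mazoit, a down-closed set of leaf labels of $S$-trees is minimised.

\end{document}
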